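\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}\,}
\newcommand{\vol}{\mathrm{vol}}
\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\def\<{\langle}
\def\>{\rangle}
\newcommand\proof{\noindent{\it Proof: }}
\newcommand\qed{\hfill$\Box$\medskip}

\begin{document}

\title{Entire constant mean curvature Killing graphs\\ in Ricci-flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that in a Ricci-flat space with non-flat asymptotically conical slices, an entire Killing graph of constant mean curvature is a slice if its gradient is $o(\sqrt{\log R})$ on balls of radius $R$. This rate is attained when the slices are B\"ohm manifolds of dimension at least six. We also show that the Bernstein theorem over Ricci-flat manifolds with Euclidean volume growth holds exactly up to dimension four.
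\end{abstract}

\section{Introduction}

Let $N^{n+1}=M^n\times_\rho\R$ be a complete warped product and let $t$ parametrize the line factor. Then $\partial_t$ is a Killing field orthogonal to the totally geodesic slices $M\times\{t\}$, and each $u\in C^\infty(M)$ determines the entire \emph{Killing graph} $\Sigma(u)=\{(x,u(x)):x\in M\}$. Dajczer and de Lira \cite{DL} asked which conditions force such a graph to be a slice when its mean curvature is constant. Building on \cite{RSS}, they showed that lying in a slab is enough if $\Ric_M\geq 0$ and certain further bounds hold for $\rho$ and the curvature.

For minimal graphs in $M\times\R$ with $\Ric_M\geq0$, much more is now known. Positive solutions are constant \cite{CMMR,D1}, and so are those whose negative part grows sublinearly \cite{D4}. If a nonconstant solution has bounded gradient, then the tangent cones at infinity of $M$ split off a line \cite{CGMR}. Under Euclidean volume growth, a one-sided linear bound for $u$ gives the same conclusion \cite{D3}. Ding, Jost and Xin \cite{DJX} studied the manifolds that satisfy
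\be\label{ac}
\vol\,B_R\geq v_0R^n\quad\mbox{and}\quad |\mathrm{Rm}_M|\leq C_*/d^2
\ee
for some constants $v_0,C_*>0$. Here $d$ is the distance to a fixed point $p$ and $B_R=B_R(p)$. They proved that solutions with one-sided linear growth are constant unless $M=\R^n$. They removed the growth assumption when the non-radial Ricci curvature is at least $k/d^2$ with $k>(n-3)^2/4$, and gave conformally flat examples showing that this threshold is sharp.

For Ricci-flat manifolds, these results stop at linear growth and do not decide whether nonconstant solutions of faster growth exist. We show that they do exist, and we find the least possible growth of their gradient, denoted by $Du$.

\begin{theorem}\label{main}
Let $N^{n+1}=M^n\times_\rho\R$ be complete and Ricci-flat, where $M$ is not flat and satisfies (\ref{ac}). Let $\Sigma(u)$ be an entire Killing graph of constant mean curvature that is not a slice. Then $n\geq5$, and for all large $R$
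\be\label{grad}
\sup_{B_R}|Du|\geq c\,\sqrt{\log R},
\ee
\be\label{height}
\min\Big\{\sup_{B_R}u,\;\sup_{B_R}(-u)\Big\}\geq c\,R\,(\log R)^{1/(2n)},
\ee
where $c>0$ depends only on $N$.
\end{theorem}

For each $n\geq5$, B\"ohm \cite{B1,B2} constructed a complete Ricci-flat metric on $\R^{n-2}\times\Sp^2$ that is not flat and satisfies (\ref{ac}).

\begin{theorem}\label{example}
Let $M^n=\R^{n-2}\times\Sp^2$ carry B\"ohm's metric. Take $m=2$ if $n\geq6$, and any $m\in(1,2)$ if $n=5$. Then $M\times\R$ contains an entire minimal graph $\Sigma(u)$ that is not a slice and satisfies
$$
\sup_{B_R}|Du|\leq C(\log R)^{1/m}\quad\mbox{for all }R\geq2.
$$
\end{theorem}

Thus both the dimension and the rate (\ref{grad}) in Theorem \ref{main} are optimal. The rate is attained for every $n\geq6$, and its exponent cannot be improved for $n=5$. By contrast, a non-affine entire minimal graph in Euclidean space cannot have $|Du|=o(|x|)$; see \cite{EH}. The examples have height $O(R(\log R)^{1/m})$, so the splitting theorems of \cite{CGMR,D3} fail if a logarithmic factor is allowed, even for Ricci-flat metrics. The best exponent in (\ref{height}) lies between $1/(2n)$ and $1/2$, and we do not determine it.

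In dimension four, the curvature decay in (\ref{ac}) follows from Ricci-flatness and the volume growth \cite{CN}. Together with the Euclidean Bernstein theorem \cite{Si}, this gives the following.

\begin{corollary}
The statement that every entire minimal graph over every complete Ricci-flat $n$-manifold with Euclidean volume growth is totally geodesic is true for $n\leq4$ and false for $n\geq5$.
\end{corollary}

The main step towards Theorem \ref{main} is a cubic decay law for the angle $\Theta$ between the normal of the graph and $\partial_t$. The Codazzi equation forces the scale-invariant second fundamental form to be at least of order $\Theta$, unless the tangent cone of $M$ is flat. The Jacobi equation then makes $\Theta$ drop by a multiple of $\Theta^3$ at each scale. The use of a Harnack inequality for $\Theta$ goes back to Bombieri and Giusti \cite{BG}, and we rely on its extension to manifolds by Ding \cite{D3}. The examples are limits of odd solutions of Dirichlet problems, as in \cite{BDG,DJX}. However, their level sets approach a totally geodesic cone, and in place of an ordered pair of barriers we use one family of subsolutions and the Harnack inequality.

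\section{An estimate for the angle function}

In this section $M^n$ is complete, Ricci-flat, not flat, and satisfies (\ref{ac}). In particular $n\geq4$. Let $\Sigma=\Sigma(u)\subset M\times\R$ be a minimal graph with $u(p)=0$. We write $\nabla$, $\Delta$, $A$ and $\nu$ for its connection, Laplacian, second fundamental form and upward unit normal. The function $\Theta=\<\nu,\partial_t\>=(1+|Du|^2)^{-1/2}$ satisfies
\be\label{jac}
\Delta\Theta=-|A|^2\Theta.
\ee
Let $\B_R(z)$ denote the balls of $M\times\R$, and set
$$
\B_R=\B_R((p,0)),\qquad \Sigma_R=\Sigma\cap\B_R,\qquad \mu(R)=\inf_{\Sigma_R}\Theta.
$$
The function $\mu$ is nonincreasing.

We recall some known facts. Their constants depend only on $n$ and $v_0$. They are local: it suffices that $u$ be defined on a fixed multiple of the ball in question.

The subgraph of $u$ minimizes perimeter. Hence for $z\in\Sigma$ we have the density estimates (see \cite{D2})
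\be\label{dens}
c\varrho^n\leq \mathrm{area}(\Sigma\cap\B_\varrho(z))\leq C\varrho^n,\qquad
\vol\big(\B_\varrho(z)\cap\{\pm(t-u)>0\}\big)\geq c\varrho^{n+1}.
\ee
By Theorem 1.1 in \cite{D3}, minimal graphs over manifolds with $\Ric\geq0$ and Euclidean volume growth satisfy scale-invariant Sobolev and Neumann--Poincar\'e inequalities on extrinsic balls. By Moser iteration, as in \cite{BG,D3}, there is $\kappa\geq2$ such that any function $\varphi\geq0$ on $\Sigma_{\kappa R}$ satisfies
\be\label{super}
R^{-n}\int_{\Sigma_R}\varphi\leq C\inf_{\Sigma_R}\varphi\qquad\mbox{if }\Delta\varphi\leq0,
\ee
\be\label{sub}
\sup_{\Sigma_R}\varphi^{1/q}\leq C_q\,R^{-n}\int_{\Sigma_{\kappa R}}\varphi^{1/q}\qquad\mbox{if }\Delta\varphi\geq0\mbox{ and }q\geq1.
\ee
Since $\Theta$ is the Jacobian of the projection $\Sigma\to M$, (\ref{jac}) and (\ref{super}) give
\be\label{proj}
\vol\{x\in B_R:|u(x)|<R\}\leq\int_{\Sigma_{2R}}\Theta\leq CR^n\mu(R).
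\ee

Finally, any sequence of blow-downs of $M$ has a subsequence converging to a cone $\mathcal C$ with vertex $o$ over a closed connected Einstein manifold $L$ with $\Ric_L=n-2$. The convergence is smooth on $\mathcal C^*=\mathcal C\setminus\{o\}$; see \cite{CC,CT}. Since $M$ is not flat, $\mathcal C\neq\R^n$ by \cite{Co}.

\begin{lemma}\label{product}
Let $S$ be a totally geodesic hypersurface with unit normal $\nu$ in a Ricci-flat manifold with curvature tensor $\bar R$. If $\bar R(\cdot,\nu,\cdot,\nu)=0$ along $S$, then $\nu$ extends to a parallel field near each point of $S$.
\end{lemma}

\proof The metric is real analytic \cite{DK}, and so is $S$, being totally geodesic. Thus the metric is analytic in Fermi coordinates, where it reads $dy^2+g_y$. Ricci-flatness gives
$$
\partial_y^2g_y=2\Ric(g_y)+Q(g_y,\partial_yg_y),
$$
with $Q$ quadratic in $\partial_yg_y$. This equation determines the Taylor series in $y$ from the Cauchy data. At $y=0$ we have $\partial_yg_y=0$, and $\Ric(g_0)=0$ by the Gauss equation. The constant family $g_0$ solves the equation with the same data. Hence $g_y=g_0$, and $\partial_y$ is parallel. \qed

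\begin{theorem}\label{est}
Given $\bar\mu<1$, there are $c,R_0>0$ depending only on $M$ and $\bar\mu$ with the following property. If $\Sigma(u)$ is an entire minimal graph with $u(p)=0$, $R\geq R_0$ and $\mu(R)\leq\bar\mu$, then
\be\label{cubic}
\mu(R)-\mu(\kappa R)\geq c\,\mu(\kappa R)^3.
\ee
\end{theorem}

\proof Otherwise there are graphs $\Sigma^k$ and radii $R_k\to\infty$ for which the numbers $\mu_k=\mu(\kappa R_k)\leq\bar\mu$ and $\delta_k=\mu(R_k)-\mu_k$ satisfy $\delta_k=o(\mu_k^3)$. Rescale so that $R_k$ becomes $1$. Applying (\ref{super}) to $\Theta-\mu_k$ gives
\be\label{small}
\int_{\Sigma^k_1}(\Theta-\mu_k)\leq C\delta_k.
\ee

Pass to a subsequence such that $\mu_k\to\mu_\infty\leq\bar\mu$, the base manifolds converge to a cone $\mathcal C$, and the subgraphs converge to a perimeter minimizing set $E\subset\mathcal C^*\times\R$. By (\ref{dens}), both $E$ and its complement have positive volume in every ball centered at $(o,0)$. Hence $\partial E$ accumulates at $(o,0)$. Let $S$ be the regular part of $\partial E$ in the unit ball. By standard regularity theory \cite{Gi}, the singular set has Hausdorff dimension at most $n-7$, and $\Sigma^k$ converges smoothly with multiplicity one near each point of $S$.

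Let $\zeta\geq0$ be a test function on $S$, transplanted to $\Sigma^k$. From (\ref{jac}) and (\ref{small}) we obtain
$$
\mu_k\int\zeta|A|^2\leq\int\zeta|A|^2\Theta=-\int(\Theta-\mu_k)\Delta\zeta\leq C_\zeta\,\delta_k.
$$
Therefore, locally on $S$,
\be\label{limits}
A/\mu_k\to0\;\mbox{ in }L^2\qquad\mbox{and}\qquad\Theta/\mu_k\to1\;\mbox{ in }L^1.
\ee
In particular, $S$ is totally geodesic and $\<\nu,\partial_t\>=\mu_\infty$ on $S$.

Write $\partial_t=T+\Theta\nu$ along $\Sigma^k$, with $T$ tangent. Since $\partial_t$ is parallel, $\bar R(X,\partial_t,Z,\nu)=0$ for all tangent $X,Z$. The Codazzi equation then yields, up to a sign fixed by conventions,
\be\label{codazzi}
\Theta\,\bar R(X,\nu,Z,\nu)=-\bar R(X,T,Z,\nu)=\pm\big((\nabla_XA)(T,Z)-(\nabla_TA)(X,Z)\big).
\ee
Pair (\ref{codazzi}) with a compactly supported test tensor, integrate the right-hand side by parts, and divide by $\mu_k$. Since $T$ and $\nabla T$ are locally bounded, (\ref{limits}) gives
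$$
\bar R(\cdot,\nu,\cdot,\nu)=0\quad\mbox{along }S.
$$

By Lemma \ref{product}, $\nu$ extends locally to a parallel field. As $0\leq\mu_\infty<1$, its horizontal part is a nonzero parallel field $V$ on an open subset of $\mathcal C^*$. By analyticity, $V$ extends to a parallel field on the universal cover $(0,\infty)\times\tilde L$; see \cite[Ch.~II, \S10]{KN}. The radial component of $V$ is a nonzero function $\psi$ on the closed manifold $\tilde L$ with $\Hess\psi=-\psi\,g_{\tilde L}$. By Obata's theorem \cite{Ob}, $\tilde L$ is the unit sphere. Thus $\mathcal C=\R^n/\Gamma$, where $\Gamma\subset O(n)$ is a nontrivial finite group acting freely on the sphere.

It remains to exclude this case. Lift $E$ and $S$ to $\R^n\times\R$, and let $\mathcal Z$ be the union of the axis $\{0\}\times\R$ and the singular set. It is closed and has dimension less than $n-1$. Each component of the lift of $S$ is open and closed in $(P\cap\B_1)\setminus \mathcal Z$ for some hyperplane $P$. The latter set is connected, so the two coincide. Two distinct such hyperplanes cannot meet in $\B_1$, since they would meet outside $\mathcal Z$. By the area bound, only finitely many of them meet $\B_{1/2}$. Hence exactly one passes through the origin. The group $\Gamma$ preserves this hyperplane and its normal pointing out of $E$. It therefore fixes the nonzero horizontal part of that normal, which is a contradiction. \qed

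\section{The proof of Theorem \ref{main}}

We first reduce to a minimal graph in a Riemannian product. It is known that $\rho$ must be constant \cite{Ca}, and the argument is short. The equation $\Ric_N(\partial_t,\partial_t)=0$ says that $\phi=\log\rho$ is harmonic on $N$. The Hessian of $\phi$ on the unit vector $\partial_t/\rho$ equals $|D\phi|^2$. Bochner's formula gives $\Delta_N|D\phi|^2\geq2|D\phi|^4$, and hence $D\phi=0$ by \cite{CY}.

We may thus assume that $\rho=1$, so $M$ is Ricci-flat. As in \cite{Sa}, the divergence theorem shows that the mean curvature $H$ satisfies $n|H|\,\vol\,B_R\leq\frac{d}{dR}\vol\,B_R$ for almost every $R$. Since the volume growth is polynomial, $H=0$. We normalize $u(p)=0$.

Because $u$ is not constant, $\mu(R_1)<1$ for some $R_1$. If $\mu'=\mu(R)$ and $\mu''=\mu(\kappa R)$ satisfy (\ref{cubic}), then
$$
\frac{1}{\mu'^{\,2}}\leq\frac{1}{\mu''^{\,2}(1+c\mu''^{\,2})}\leq\frac{1}{\mu''^{\,2}}-\frac{c}{1+c}.
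$$
Iterating with $\bar\mu=\mu(R_1)$ shows that $\mu(R)\to0$. We can then iterate with $\bar\mu=1/2$, and obtain
\be\label{decay}
\mu(R)\leq C/\sqrt{\log R}
\ee
for all large $R$, where $C$ depends only on $M$. Since $\Sigma_R$ lies over $B_R$, this proves (\ref{grad}).

Next we prove (\ref{height}). By (\ref{dens}), $\vol\{x\in B_R:u(x)<R\}\geq cR^n$. Set $R'=1+\max\{R,\sup_{B_R}(-u)\}$. The above set is contained in $\{x\in B_{R'}:|u(x)|<R'\}$, so (\ref{proj}) and (\ref{decay}) give
$$
cR^n\leq CR'^{\,n}/\sqrt{\log R}.
$$
This is the required bound for $\sup_{B_R}(-u)$. Replacing $u$ by $-u$ gives the other one.

Finally, suppose that $n=4$. Then $L$ has constant curvature, so $\mathcal C=\R^4/\Gamma$ with $\Gamma$ nontrivial and acting freely on the sphere. By (\ref{proj}) and (\ref{decay}), a blow-down of the subgraph is invariant under vertical translations. It is therefore $F\times\R$, where $F$ minimizes perimeter in $\mathcal C^*$ and satisfies the density estimates at $o$.

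The lift of $\partial F$ to $\R^4$ is stationary, also across the origin because of the area bound. Blowing up at the origin, we may assume that it is a nonempty $\Gamma$-invariant cone. This cone is smooth and embedded away from the origin, and stable for $\Gamma$-invariant test functions. Simons' proof \cite{Si} that stable cones in $\R^4$ are flat uses only products of $|A|$ with radial functions, and these are invariant. Hence the cone is a hyperplane. As before, $\Gamma$ fixes its outward normal, a contradiction. Thus $n\geq5$. \qed

\section{A family of subsolutions}

From now on $M=\R^{n-2}\times\Sp^2$, $n\geq5$, with B\"ohm's metric
$$
dr^2+a(r)^2g_{\Sp^{n-3}}+b(r)^2g_{\Sp^2},\qquad a(0)=0,\quad b(0)>0.
$$
It is complete and Ricci-flat, and it converges to the Ricci-flat cone over $\Sp^{n-3}\times\Sp^2$ \cite{B1,B2}. Precisely, as $r\to\infty$,
$$
a'\to\sqrt{\frac{n-4}{n-2}}\qquad\mbox{and}\qquad\ell:=b'\to\frac{1}{\sqrt{n-2}}.
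$$
The Ricci-flat equations give $\Delta^Mb=(1+\ell^2)/b$, and then $bb''\to0$ and likewise $aa''\to0$. In particular, (\ref{ac}) holds.

Let $\theta$ be the latitude on $\Sp^2$, and set $s=\sin\theta$ and $f=bs$. The function $f$ is globally Lipschitz. The reflection $s\mapsto-s$ is an isometry, so $\Pi=\{s=0\}$ is totally geodesic.

Fix $m$ as in Theorem \ref{example}. Let $\lambda=1/2$ if $n\geq6$ and $\lambda=2/5$ if $n=5$. For parameters $s_0\in(0,1)$ and $\sigma,\eta\in[0,1]$, define for $0<s\leq1$
$$
z=s_0^{-m}s^2(s^2+\sigma^2)^{m/2-1},\qquad\xi=\frac{z}{1+z},\qquad\chi=1-\lambda\xi,
$$
$$
G(s)=s\exp\Big(-\lambda\int_0^s\xi(\tau)\,\frac{d\tau}{\tau}\Big),\qquad w=b^{1+\eta}G(s).
$$
Then $sG'=\chi G$. Moreover,
\be\label{zbounds}
\tfrac12s_0^{-m}s^2\leq z\leq s_0^{-m}s^m.
\ee
Thus $cs\leq G\leq s$ and $s^2\leq C\xi$, with constants that depend on $s_0$ but not on $\sigma$.

\begin{lemma}\label{barrier}
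There are $s_0,\eta_0\in(0,1)$, $K>0$, $q\geq2$ and $r_0>0$ such that the following holds on $\Omega=\{r>r_0,\ s>0\}$.
\begin{itemize}
\item[(i)] If $\Lambda\geq1$, $\sigma=1/\Lambda$ and $K\Lambda^{-m}\leq\eta\leq\eta_0$, then $\Lambda w$ is a subsolution of the minimal surface equation.
\item[(ii)] Let $h$ be the function $w$ for $\sigma=\eta=0$. On any minimal hypersurface of $\Omega\times\R$ we have $h\Delta h\geq-(q-1)|\nabla h|^2$.
\end{itemize}
\end{lemma}

\proof Put $\gamma=1+\eta$ and $\mathcal N(w)=|Dw|^2\Delta^Mw-\Hess w(Dw,Dw)$. In the orthonormal frame $e_1=\partial_r$, $e_2=\partial_\theta/b$ we have $Dw=b^{\gamma-1}(\gamma\ell G\,e_1+G_\theta\,e_2)$ and
$$
w_{11}=b^{\gamma-2}\gamma(\eta\ell^2+bb'')G,\quad
w_{12}=b^{\gamma-2}\eta\ell G_\theta,\quad
w_{22}=b^{\gamma-2}(G_{\theta\theta}+\gamma\ell^2G).
$$
The trace of $\Hess w$ over the remaining directions is $b^{\gamma-2}(\gamma(1-bb'')-\chi)G$. Also
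$$
G_\theta=\chi G\cot\theta,\qquad
s^2G_{\theta\theta}=\big((1-s^2)(\chi^2-\chi+s\chi')-s^2\chi\big)G,
$$
where $\chi'=d\chi/ds$. Substituting, we obtain
\be\label{formulas}
\Delta^Mw=b^{\gamma-2}\frac{G}{s^2}\,\mathcal Q\qquad\mbox{and}\qquad
\mathcal N(w)=b^{3\gamma-4}\frac{G^3}{s^2}\,\mathcal P,
\ee
where
\begin{eqnarray*}
\mathcal Q&=&(1-s^2)(\chi^2-\chi+s\chi')+s^2(\gamma+\gamma^2\ell^2-2\chi),\\
\mathcal P&=&(1-s^2)\mathcal P_1+\gamma^2\ell^2s^2\mathcal P_2,\\
\mathcal P_1&=&\chi(\gamma-\chi)(\chi-\gamma\ell^2)+\gamma^2\ell^2s\chi',\\
\mathcal P_2&=&\gamma(1+\ell^2-bb'')-2\chi.
\end{eqnarray*}

Let $k=sz'/z$. Then $m\leq k\leq2$, and $k\leq(m+2)/2$ when $s\geq\sigma$. Since $s\chi'=-\lambda k\xi(1-\xi)$,
$$
\mathcal P_1=\eta\chi(\chi-\gamma\ell^2)+\lambda\xi J,\qquad
J=\chi(\chi-\gamma\ell^2)-\gamma^2\ell^2k(1-\xi).
$$
For $\gamma=1$ and $\ell^2=1/(n-2)$ we have
$$
J\geq\chi^2-\frac{5\chi-2}{4}\geq\frac{7}{64}\;\;\mbox{ if }n\geq6,\qquad
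J=(1-\chi)^2+\frac{(2-k)(5\chi-3)}{6}\;\;\mbox{ if }n=5.
$$
As $1-\lambda\leq\chi\leq1$, in both cases $J$ has a positive lower bound where $s\geq\sigma$. For the same values of $\gamma$ and $\ell$, and for $bb''=0$, we have $\mathcal P_2>0$ at $\xi=1$. By continuity, we can fix $\eta_0$, $r_0$ and $c_1,\delta>0$, independently of $s_0$ and $\sigma$, such that for $\eta\leq\eta_0$ and $r\geq r_0$ we have $b\geq1$ and
$$
\mathcal P_1\geq c_1(\eta+\xi)\;\mbox{ if }s\geq\sigma,\qquad
\mathcal P_1\geq c_1\eta-C\xi\;\mbox{ always},\qquad
\mathcal P_2\geq c_1\;\mbox{ if }\xi\geq1-\delta.
$$
Where $\xi\leq1-\delta$, (\ref{zbounds}) gives $s^2\leq2s_0^m\xi/\delta$. Since $\mathcal P_2$ is bounded, we can fix $s_0$ so small that there $s^2\leq1/2$ and $\gamma^2\ell^2s^2|\mathcal P_2|\leq c_1\xi/4$. With this choice,
\be\label{PQ}
\mathcal P\geq c(\eta+\xi)\;\mbox{ if }s\geq\sigma,\qquad
\mathcal P\geq c\eta-C\xi\;\mbox{ and }\;\mathcal Q\geq-C\xi\;\mbox{ always}.
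\ee

We prove (i). The function $\Lambda w$ is a subsolution if $\Delta^Mw+\Lambda^2\mathcal N(w)\geq0$. By (\ref{formulas}), this means
\be\label{goal}
\mathcal Q+\Lambda^2b^{2\eta}G^2\mathcal P\geq0.
\ee
If $s\geq C_2\sigma$, where $C_2\geq1$ is a large constant, then $\Lambda G\geq cC_2$ and (\ref{goal}) follows from (\ref{PQ}). If $s\leq C_2\sigma$, then $\xi\leq Cs^2\sigma^{m-2}\leq CC_2^2\sigma^m$. For $K$ large we get $\mathcal P\geq cK\sigma^m/2$, and hence
$$
\Lambda^2G^2\mathcal P\geq c'Ks^2\sigma^{m-2}\geq-\mathcal Q.
$$

We prove (ii). Here $|Dh|$ is bounded above and below by positive constants, and $\mathcal N(h)\geq cs\xi/b$ by (\ref{PQ}). The Hessian of $h$ is diagonal in an adapted frame, with entries
$$
b''G,\qquad (G_{\theta\theta}+\ell^2G)/b,\qquad(\ell^2-\chi)G/b,\qquad a'\ell G/a.
$$
Hence $|\Hess h|\leq C\xi/(bs)$. The $e_1$ component of $\mathbf n=Dh/|Dh|$ is $O(s)$. Thus any unit vector $e\perp\mathbf n$ satisfies
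$$
|\Hess h(\mathbf n,e)|=|(h_{11}-h_{22})\<\mathbf n,e_1\>\<e,e_1\>|\leq C\xi/b.
$$
Let $\alpha$ be the angle between $\mathbf n$ and the normal $\nu$ of the minimal hypersurface, so that $|\nabla h|=|Dh|\sin\alpha$. Then
$$
\Delta h=\Delta^Mh-\Hess h(\nu,\nu)\geq\frac{\xi}{b}\Big(cs-C\sin\alpha-\frac{C}{s}\sin^2\alpha\Big)
\geq-\frac{C'}{bs}\sin^2\alpha.
$$
Since $h\leq bs$, this gives (ii) for $q$ large. \qed

\section{The proof of Theorem \ref{example}}

Take $p\in\Pi$ with $r(p)=0$. Fix $C_0$ such that $w\leq C_0$ on $\{r\leq r_0,\ s>0\}$ for all $\sigma$ and $\eta$. Then fix a point $x_1\in\Omega$ such that $w(x_1)\geq C_0+2$ for all $\sigma$ and $\eta$.

For large $j$ the domain $\{r<j\}$ is mean convex. By \cite{DHL}, for each $\tau\geq0$ it carries a unique solution of the minimal surface equation with boundary values $\tau f$. This solution is odd in $s$, is nonnegative where $s\geq0$, and depends continuously on $\tau$. Its value at $x_1$ is zero for $\tau=0$. Choose $\Lambda$ as in Lemma \ref{barrier}(i) with $\eta=\eta_0$. For $\tau$ large, the solution lies above $\Lambda(w-C_0)$ on $\Omega\cap\{r<j\}$ by the comparison principle, so its value at $x_1$ is at least $2$. Hence there is a solution $u_j$ with
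$$
u_j(x_1)=1\qquad\mbox{and}\qquad u_j=0\;\mbox{ on }\Pi.
$$

We claim that there are constants $c,C,R_0>0$, independent of $j$, such that the graph $\Sigma$ of $u=u_j$ satisfies
\be\label{claim}
\mu(R)\geq c\,(\log R)^{-1/m}\qquad\mbox{for }R_0\leq R\leq j/C.
\ee
Set $\varepsilon=\mu(R)+1/R$. It suffices to reach a contradiction when $R$ is large and $\varepsilon(\log R)^{1/m}$ is smaller than a fixed constant.

First we show that $\Sigma$ is close to $\Pi\times\R$. For $y\in\Sigma_{3\kappa R}$ with $s(y)>0$, let $\varrho(y)=f(y)/(10\,\mathrm{Lip}f)$. On $\B_{5\varrho(y)}(y)$ the function $f$ is positive and comparable to $\varrho(y)$. Choose disjoint balls $\B_{\varrho_i}(y_i)$ of this kind whose fivefold enlargements cover $\Sigma_{3\kappa R}\cap\{s>0\}$. By (\ref{dens}),
$$
\int_{\Sigma_{3\kappa R}\cap\{s>0\}}f\leq C\sum_i\varrho_i^{n+1}
\leq C\,\vol\big(\B_{CR}\cap\{s>0,\ t>u\}\big).
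$$
In the last set $0\leq u<t<CR$, so (\ref{proj}) bounds its volume by $CR^{n+1}\mu(R)$. By Lemma \ref{barrier}(ii), the function $(h-C_0)_+^q$, extended by zero where $s\leq0$, is subharmonic on $\Sigma$. Recall that $cf\leq h\leq f$ where $s>0$. From (\ref{sub}) and the oddness of $u$ we obtain
\be\label{flat}
|f|\leq C\varepsilon R\qquad\mbox{on }\Sigma_{3R}.
\ee

Now consider the region $\{R/2<r<2R,\ |t|<2R\}$. After rescaling by $R$, its geometry is bounded uniformly in $R$. There $\Sigma$ is a minimizing boundary within distance $C\varepsilon R$ of the totally geodesic hypersurface $\Pi\times\R$. Outside that neighborhood, the subgraph contains the side $s>0$ and misses the side $s<0$. By De Giorgi's regularity theorem \cite{Gi}, in a smaller region $\Sigma$ is the normal graph over $\Pi\times\R$ of a function $\varphi$ with small gradient. Since the zero function solves the same equation as $\varphi$, linear interior estimates give $|\nabla\varphi|\leq C\varepsilon$. Moreover, $\varphi=0$ at $t=0$ because $u=0$ on $\Pi$. Thus $|f|\leq C\varepsilon|t|$ on $\Sigma\cap\{r=R,\ |t|\leq R\}$.

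Let
$$
U=\{x\in\Omega:r(x)<R,\ u(x)<R\}.
$$
The last estimate and (\ref{flat}) show that $f\leq C\varepsilon u$ on the part of $\partial U$ where $r=R$ or $u=R$. Take $\eta=1/\log R$, so that $w\leq Cf$ on $U$ for every $\sigma$. Then take $\Lambda=c_2/\varepsilon$ and $\sigma=1/\Lambda$, with $c_2>0$ a small constant. We get $\Lambda w\leq u$ on that part of $\partial U$. On the rest of $\partial U$ we have $w\leq C_0$ and $u\geq0$.

Our assumption on $\varepsilon$ ensures that $\Lambda\geq1$ and $K\Lambda^{-m}\leq\eta\leq\eta_0$. Lemma \ref{barrier}(i) and the comparison principle give
$$
u\geq\Lambda(w-C_0)\qquad\mbox{on }U.
$$
But $x_1\in U$, so $1\geq2\Lambda$. This contradiction proves (\ref{claim}).

To finish, fix a large $R$ and take $j\geq2CR^2$. Follow a minimizing geodesic from $p$ to a point of $B_R$. As long as $|u_j|\leq R^2$ along it, the graph stays in $\B_{2R^2}$, and (\ref{claim}) gives $|Du_j|\leq C(\log R)^{1/m}$. Then $|u_j|\leq CR(\log R)^{1/m}<R^2$, so the bound persists along the whole geodesic. Therefore
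$$
\sup_{B_R}|Du_j|\leq C(\log R)^{1/m}.
$$
By interior elliptic estimates, a subsequence of $u_j$ converges smoothly on compact sets to an entire solution $u$ with the same bound. Since $u(p)=0$ and $u(x_1)=1$, its graph is not a slice. By Theorem \ref{main} its gradient is unbounded, so the graph is not totally geodesic. \qed

\begin{thebibliography}{99}

\bibitem{B1} C. B\"ohm, \emph{Inhomogeneous Einstein metrics on low-dimensional spheres and other low-dimensional spaces}, Invent. Math. 134 (1998), 145--176.

\bibitem{B2} C. B\"ohm, \emph{Non-compact cohomogeneity one Einstein manifolds}, Bull. Soc. Math. France 127 (1999), 135--177.

\bibitem{BDG} E. Bombieri, E. De Giorgi and E. Giusti, \emph{Minimal cones and the Bernstein problem}, Invent. Math. 7 (1969), 243--268.

\bibitem{BG} E. Bombieri and E. Giusti, \emph{Harnack's inequality for elliptic differential equations on minimal surfaces}, Invent. Math. 15 (1972), 24--46.

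\bibitem{Ca} J. Case, \emph{The nonexistence of quasi-Einstein metrics}, Pacific J. Math. 248 (2010), 277--284.

\bibitem{CC} J. Cheeger and T. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. 144 (1996), 189--237.

\bibitem{CN} J. Cheeger and A. Naber, \emph{Regularity of Einstein manifolds and the codimension 4 conjecture}, Ann. of Math. 182 (2015), 1093--1165.

\bibitem{CT} J. Cheeger and G. Tian, \emph{On the cone structure at infinity of Ricci flat manifolds with Euclidean volume growth and quadratic curvature decay}, Invent. Math. 118 (1994), 493--571.

\bibitem{CY} S. Y. Cheng and S. T. Yau, \emph{Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. 28 (1975), 333--354.

\bibitem{Co} T. Colding, \emph{Ricci curvature and volume convergence}, Ann. of Math. 145 (1997), 477--501.

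\bibitem{CGMR} G. Colombo, E. S. Gama, L. Mari and M. Rigoli, \emph{Non-negative Ricci curvature and minimal graphs with linear growth}, arXiv:2112.09886.

\bibitem{CMMR} G. Colombo, M. Magliaro, L. Mari and M. Rigoli, \emph{Bernstein and half-space properties for minimal graphs under Ricci lower bounds}, Int. Math. Res. Not. (2022), 18256--18290.

\bibitem{DHL} M. Dajczer, P. Hinojosa and J. H. de Lira, \emph{Killing graphs with prescribed mean curvature}, Calc. Var. Partial Differential Equations 33 (2008), 231--248.

\bibitem{DL} M. Dajczer and J. H. de Lira, \emph{Entire bounded constant mean curvature Killing graphs}, J. Math. Pures Appl. 103 (2015), 219--227.

\bibitem{DK} D. DeTurck and J. Kazdan, \emph{Some regularity theorems in Riemannian geometry}, Ann. Sci. \'Ecole Norm. Sup. 14 (1981), 249--260.

\bibitem{D1} Q. Ding, \emph{Liouville-type theorems for minimal graphs over manifolds}, Anal. PDE 14 (2021), 1925--1949.

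\bibitem{D2} Q. Ding, \emph{Area-minimizing hypersurfaces in manifolds of Ricci curvature bounded below}, J. Reine Angew. Math. 798 (2023), 193--236.

\bibitem{D3} Q. Ding, \emph{Poincar\'e inequality on minimal graphs over manifolds and applications}, arXiv:2111.04458.

\bibitem{D4} Q. Ding, \emph{Liouville theorem for minimal graphs over manifolds of nonnegative Ricci curvature}, arXiv:2401.03394.

\bibitem{DJX} Q. Ding, J. Jost and Y. L. Xin, \emph{Minimal graphic functions on manifolds of non-negative Ricci curvature}, Comm. Pure Appl. Math. 69 (2016), 323--371.

\bibitem{EH} K. Ecker and G. Huisken, \emph{A Bernstein result for minimal graphs of controlled growth}, J. Differential Geom. 31 (1990), 397--400.

\bibitem{Gi} E. Giusti, \emph{Minimal Surfaces and Functions of Bounded Variation}, Birkh\"auser, 1984.

\bibitem{KN} S. Kobayashi and K. Nomizu, \emph{Foundations of Differential Geometry}, Vol. I, Interscience, 1963.

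\bibitem{Ob} M. Obata, \emph{Certain conditions for a Riemannian manifold to be isometric with a sphere}, J. Math. Soc. Japan 14 (1962), 333--340.

\bibitem{RSS} H. Rosenberg, F. Schulze and J. Spruck, \emph{The half-space property and entire positive minimal graphs in $M\times\R$}, J. Differential Geom. 95 (2013), 321--336.

\bibitem{Sa} I. Salavessa, \emph{Graphs with parallel mean curvature}, Proc. Amer. Math. Soc. 107 (1989), 449--458.

\bibitem{Si} J. Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann. of Math. 88 (1968), 62--105.

\end{thebibliography}

\end{document}
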